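\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Qp}{\overline{\mathbf{Q}}_p}
\newcommand{\G}{\mathbf{G}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Af}{\mathbf{A}_{\mathrm{f}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\uu}{\mathfrak{u}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem*{theoremFMT}{First Main Theorem}
\newtheorem*{theoremSMT}{Second Main Theorem}
\numberwithin{equation}{subsection}

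\begin{document}

\title{Descent, Smith theory, and the Hilbert reciprocity law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smith theory transfers mod $p$ automorphic forms from the centralizer of an element of order $p$ to the ambient group. We prove converse theorems for ordinary forms on unitary groups. Under local hypotheses, if an automorphic mod $p$ Galois representation is induced from the $p$th cyclotomic extension, or is a sum of two conjugate self-dual pieces, then the pieces are automorphic. The proof rests on the reciprocity law for the Brauer group and uses no automorphy lifting theorem.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}\label{setup}
Let $p$ be an odd prime, and let $\gamma$ be an element of order $p$ in a reductive group $\G$ over a number field. Treumann and Venkatesh \cite{TV} showed that a system of mod $p$ Hecke eigenvalues for the centralizer $\G_\gamma$ gives one for $\G$, through the Brauer homomorphism. We call the result a \emph{Brauer lift}. Their theorem does not say how to recognize one. The Galois representation should decide this: if it has the shape of a lift, the form should descend. Our aim is to prove statements of this kind for unitary groups.

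Let $K$ be an imaginary CM field, unramified at every finite place over its maximal real subfield $F$. Let $\zeta$ be a primitive $p$th root of unity and put $L=K(\zeta)$. Fix a finite set $S$ of finite places of $F$, containing those above $p$, all of which split completely in $L$.

Let $\pi$ be a regular algebraic, conjugate self-dual, cuspidal representation of $\GL_N$ over $K$, and let $\bar r(\pi)$ be its semisimple mod $p$ Galois representation. A representation that arises in this way, for some CM field and some $N$, is called \emph{automorphic}. We say that $\pi$ is \emph{$S$-ordinary} if
\begin{itemize}
\item it is unramified outside $S$ and ordinary above $p$, and
\item at each place of $K$ above $S$, the local semisimplification of $\bar r(\pi)$ is a sum of $N$ distinct characters.
\end{itemize}
We prove (see \S\ref{conclusion}):

\begin{theoremFMT}
Suppose that $L\neq K$, that $\pi$ is $S$-ordinary, and that $\bar r(\pi)$ is irreducible. If $\bar r(\pi)\simeq\Ind_L^K\bar s$ with $\bar s$ conjugate self-dual, then $\bar s$ is automorphic.
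\end{theoremFMT}

More precisely, the Hecke eigenvalues of $\pi$ mod $p$ are a Brauer lift on a definite unitary group. For irreducible $\bar r(\pi)$ the stated condition is also necessary for this, so it describes the image of the lift.

\subsection{Direct sums}
When $\zeta\in K$, the centralizer of $\gamma$ is a product of smaller unitary groups, and the lift is the direct sum. The converse then says that a summand can be removed.

\begin{theoremSMT}
Suppose that $L=K$, that $N$ is odd, and that $\pi$ is $S$-ordinary. Suppose $\bar r(\pi)=\bar s_1\oplus\bar s_2$ with each $\bar s_a$ irreducible and conjugate self-dual. Assume also:
\begin{itemize}
\item[(a)] $K$ contains an imaginary quadratic field. If a rational prime ramifies in $K$ or lies below $S$, every place of $F$ above it splits in $K$.
\item[(b)] Some prime $\ell$, not below $S$, splits completely in $K$, and at each place above $\ell$ the Frobenius has $N$ distinct eigenvalues on $\bar r(\pi)$.
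\end{itemize}
Then $\bar s_1$ and $\bar s_2$ are automorphic.
\end{theoremSMT}

In both theorems the forms produced are unramified outside $S$. The prime $p$ may be small compared with $N$, and the images need be neither solvable nor adequate. The conditions on the fields can be arranged by a solvable base change. Ordinarity and the distinctness of the local characters are real restrictions.

\subsection{Discussion}
We find a diamond operator $\sigma$ of order $p$ and show that the relevant cohomology is \emph{not} free over the group ring of $\langle\sigma\rangle$. Smith theory then says that $\sigma$ has fixed points, and that they carry the eigenvalues of $\pi$. The fixed points are locally symmetric spaces for centralizers $\G_\gamma$.

The source of non-freeness is Galois cohomology. Over $L$, the representation $\bar r(\pi)$ has a projector. Pairing it with the obstruction to deforming gives a Brauer class of $L$, whose local invariants sum to zero. This says that the relation $\sigma^p=1$ is a non-minimal relation in a ring acting on the cohomology. By a theorem of Shamash \cite{Sh}, such a relation prevents every nonzero module from being free. This step, Theorem \ref{notfree}, holds over any number field containing $\zeta$.

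We mention the closest earlier work. For $\GL_2$ over $\Q$, it goes back to Serre and Carayol that elliptic points, and the failure of freeness over diamond operators, are tied to representations induced from $\Q(\sqrt{-3})$ or $\Q(i)$; see \cite{Car,Ri}. There the inducing representation is a character, and its automorphy is class field theory. Ash \cite{Ash} and Treumann--Venkatesh pass from torsion elements to Hecke eigenvalues in higher rank, and Feng \cite{Fe} treats the local counterpart. These results go in the forward direction.

In characteristic zero, descent for cyclic induction is due to Arthur and Clozel \cite{AC}. Modulo $p$, the usual route to descent is to lift and apply an automorphy lifting theorem, as in Khare's work on base change \cite{Kh}. The lifting theorems of \cite{BLGGT,Th,ANT} require $H^0(\ad\bar r(1))=0$, which fails in both of our cases.

Two further ideas are borrowed. The ring of \S\ref{sec:ring} is built from the generalized matrix algebras with involution of Bella\"iche--Chenevier \cite{BC}, and is close to a deformation ring used in \cite{Th}. Lemma \ref{CH} is a variant of Nekov\'a\v{r}'s use of congruence relations to prove semisimplicity \cite{Ne}.

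Our results fall short of a general converse to \cite{TV}. In particular, every eigensystem treated here lifts to characteristic zero. We prove nothing about torsion classes for groups without discrete series.

\subsection{Open questions}
\begin{itemize}
\item[(i)] Groups without discrete series. Theorem \ref{notfree} concerns modules. Applying it to cohomology spread over several degrees would require a Galois deformation ring acting on chains.
\item[(ii)] More summands, or even $N$. We use oddness for the existence of a Shimura variety with good level, and the number two in Proposition \ref{ring}.
\item[(iii)] The prime $2$. The real places then contribute to the reciprocity law, and the fixed loci include real points of Shimura varieties, such as hyperbolic $3$-manifolds.
\end{itemize}

\subsection{Plan of the paper}
\S\ref{sec:notation} fixes notation and states the results we quote. \S\ref{sec:rec} proves the non-freeness theorem. \S\ref{sec:ring} constructs a ring to which it applies. \S\ref{sec:fixed} describes the fixed points and proves the main theorems.

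\section{Notation}\label{sec:notation}

\subsection{Notation used throughout}
We refer to the settings of the two main theorems as \emph{case I} and \emph{case II}. In case II put $\bar s=\bar s_1$.

Fix $\Qp\simeq\mathbf{C}$. Let $\OO$ be the ring of integers of a sufficiently large finite extension of $\Q_p$, with uniformizer $\varpi$ and residue field $k$. ``Irreducible'' means absolutely irreducible. We write $\Gamma_K$ for the absolute Galois group, $\Gamma_w$ for a decomposition group, $\Art_w$ for the local Artin map, and $c\in\Gamma_F$ for a complex conjugation. The cyclotomic character $\epsilon$ has Hodge--Tate weight $-1$. It is trivial mod $p$ on $\Gamma_L$.

The formula $\tau(g)=\epsilon^{1-N}(g)\,cg^{-1}c$ defines an anti-involution of the group algebra of $\Gamma_K$. For a representation $W$, let $W^\perp$ be the dual space, made into a representation through $\tau$.

\subsection{Unitary groups and level structures}\label{groups}
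Let $V$ be an $N$-dimensional Hermitian space over $K$ containing a self-dual lattice. In case I take it totally positive definite. In case II take it of signature $(1,N-1)$ at one real place and positive definite at the others. Such a space exists because $N-1$ is even and $K/F$ is unramified at finite places. Let $\G=\mathrm{U}(V)$ and let $\mathcal{D}$ be its symmetric space. The complex dimension $d$ of $\mathcal{D}$ is $0$ in case I and $N-1$ in case II.

Choose one place $w$ of $K$ above each $v\in S$, and call the set of these $\tilde S$. Then $\G(F_v)\simeq\GL_N(K_w)$. Let $U_v\subset\GL_N(\OO_w)$ consist of the matrices that are upper unipotent modulo $\m_w^b$. Outside $S$ let $U_v$ be the stabilizer of the lattice. Put $U=\prod U_v$ and
\[
X=\G(F)\backslash\bigl(\mathcal{D}\times\G(\Af)/U\bigr).
\]
We take $b$ large. In particular the $p$th roots of unity in $K_w$ are distinct modulo $\m_w^b$. Also $\G(F)$ acts freely, since its elements of finite order have only finitely many characteristic polynomials. So $X$ is a compact manifold. A dominant weight $\lambda$ gives a local system $\mathcal{V}_\lambda$ of free $\OO$-modules on $X$.

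\subsection{Hecke algebras}
At a place $w$ of $K$ that is split over $F$ and not above $S$, we have the usual operators $T_{w,j}$ and the polynomial
\[
P_w(t)=\sum_j(-1)^jq_w^{j(j-1)/2}\,T_{w,j}\,t^{N-j}.
\]
Let $\TT_0$ be the $\OO$-algebra generated by those $T_{w,j}$ for which $w|_F$ splits completely in $L$. Then $\pi$ defines a maximal ideal $\m\subset\TT_0$.

Let $\TT$ be generated by all the $T_{w,j}$ and by the operators $[U_vzU_v]$, for $v\in S$ and $z$ dominant diagonal. Above $p$ these are rescaled as in Hida theory \cite[\S2]{Ge}, so that $z$ acts trivially on the lowest weight line of $\mathcal{V}_\lambda$. The algebra $\TT$ is commutative. Wherever the operators at $S$ are invertible, they extend to an action of the diagonal tori. We then write $\langle a\rangle_{w,i}$ for the action of $a\in K_w^\times$ placed in the $i$th entry.

\subsection{Results that we quote}\label{quote}
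Statements (A) and (B) will be used for $V$ and for the smaller Hermitian spaces of \S\ref{components}. Their level is always hyperspecial outside $S$.

\smallskip
(A) \emph{Base change and Galois representations.} The representation $\pi$ descends to $\G$, and contributes to the cohomology of $X$ for a suitable $\lambda$ and large $b$. Conversely, a cohomological automorphic representation of one of our unitary groups has a base change which is an isobaric sum of conjugate self-dual discrete representations \cite[5.3, 5.4]{La}. It therefore has a semisimple Galois representation, compatible with the local correspondence at split places \cite[Theorem 2.1.1]{BLGGT}. That representation is reducible unless the base change is cuspidal. It is pure if all the isobaric summands are cuspidal.

\smallskip
(B) \emph{Vanishing} \cite[Theorems 1.1, 6.3.1]{CS}. In case II, consider a Hermitian space of odd dimension $n$ with a self-dual lattice, of signature $(1,n-1)$ at one real place and definite at the others. A mod $p$ eigensystem in its cohomology has a Galois representation. If Frobenius has distinct eigenvalues on it at all places above $\ell$, the eigensystem occurs only in degree $n-1$. Hence it lifts to characteristic zero. (Since $\ell\equiv1$ mod $p$, distinctness is the ``decomposed generic'' condition of \cite{CS}.)

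\smallskip
In both cases, then, $H^*(X,k)_\m$ is concentrated in degree $d$.

\smallskip
(C) \emph{Ordinary parts} \cite[\S\S2.5--2.7]{Ge}, \cite[\S2]{Th}. At a place $w\nmid p$ above $S$, the local residual characters are distinct and $q_w\equiv1$ mod $p$. So there are no extensions between them, and $\pi_w$ is a principal series. It follows that $\pi$ defines a maximal ideal $\n\supset\m$ of $\TT$ containing none of the operators at $S$. For every $\lambda$, projection to the lowest weight line gives
\[
H^*(X,\mathcal{V}_\lambda/\varpi)_\n\simeq H^*(X,k)_\n .
\]
Thus $H:=H^d(X,\mathcal{V}_\lambda)_\n$ is a nonzero free $\OO$-module, and
\begin{equation}\label{summand}
H/\varpi H\ \text{ is a direct summand of }\ H^d(X,k)_\m,
\end{equation}
compatibly with $\TT$.

Let $T$ be the image of $\TT$ in $\End(H)$. The exponents of the Jacquet modules involved are distinct, so $T$ is reduced. Write $H\otimes\Qp=\bigoplus_xH_x$, the sum over homomorphisms $x:T\to\Qp$.

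By (A), each $x$ has a Galois representation $r_x\simeq r_x^\perp$. It is unramified outside $S$ and has semisimplified reduction $\bar r(\pi)$. It is pure, because a non-cuspidal discrete summand would give $\bar r(\pi)|_{\Gamma_L}$ a repeated constituent. For $w$ above $S$, the restriction $r_x|_{\Gamma_w}$ is upper triangular, with diagonal characters $\chi_{x,w,1},\dots,\chi_{x,w,N}$. Their reductions $\bar\chi_{w,i}$ do not depend on $x$. If $w\mid p$, their Hodge--Tate weights increase strictly with $i$, at each embedding. For $w\in\tilde S$,
\begin{equation}\label{lgc}
\chi_{x,w,i}(\Art_wa)=\nu_{w,i}(a)\,x(\langle a\rangle_{w,i}),
\end{equation}
where the character $\nu_{w,i}:K_w^\times\to\OO^\times$ does not depend on $x$.

\smallskip
(D) \emph{Galois action.} In case II, $X$ is a projective Shimura variety over $K$. So $H$ has a continuous $T$-linear action of $\Gamma_K$, which is de Rham above $p$. With the usual normalization:
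\begin{itemize}
\item[(D1)] every composition factor of $H_x$ is a constituent of $r_x$ \cite{SS};
\item[(D2)] every $g\in\Gamma_K$ satisfies, on $H_x$, the characteristic polynomial of $r_x(g)$.
\end{itemize}
For (D1), only the cases called ST and END in the introduction of \cite{SS} occur. Statement (D2) is the congruence relation \cite{We,Wu} together with the Chebotarev theorem. It passes from constant coefficients to $\mathcal{V}_\lambda$ because, by (B), the $\m$-part of $H^d(X,\mathcal{V}_\lambda/\varpi^n)$ injects into the cohomology at any deeper level above $p$.

The references for (B) and (D) use unitary similitude groups. In odd dimension the similitude group is generated by the unitary group and its center, and the two formulations differ by a twist by a character.

\section{Reciprocity and Tate cohomology}\label{sec:rec}

In this section $L$ may be any number field containing $\zeta$.

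\subsection{Lifting characters}\label{characters}
Let $A'\to A$ be a surjection of finite local $k$-algebras with residue field $k$. Suppose that its kernel $J$ is killed by the maximal ideal of $A'$. Using $\zeta$ to identify $\Z/p$ with $\mu_p$, we get a map $\inv_u:H^2(\Gamma_u,J)\to J$ at each finite place $u$ of $L$. The field $L$ has no real places, so the reciprocity law reads
\begin{equation}\label{reclaw}
\sum_u\inv_u(\beta)=0\qquad\text{for }\beta\in H^2(\Gamma_L,J).
\end{equation}
For a character $\psi:\Gamma_u\to A^\times$, let $\delta\psi\in H^2(\Gamma_u,J)$ be the obstruction to lifting it to $A'$.

\begin{lemma}\label{local}
If $y\in A'$ lifts $\psi(\Art_u\zeta)$, then $y^p=1\pm\inv_u(\delta\psi)$. The sign depends only on the normalization of class field theory.
\end{lemma}

\begin{proof}
It suffices to compare the two sides under an arbitrary homomorphism $\theta:A'^\times\to\Q/\Z$. Since $1+J$ is killed by $p$, the map $p\theta$ factors through $A^\times$. Put $\phi=(p\theta)\circ\psi$. Then $\theta_*(\delta\psi)$ is the obstruction to dividing $\phi$ by $p$. This is the reduction mod $p$ of the coboundary $\partial\phi\in H^2(\Gamma_u,\Z)$. By \cite[XIV, Proposition 3]{Se},
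\[
\theta\bigl(1+\inv_u\delta\psi\bigr)=\inv_u(\zeta\cup\partial\phi)=\pm\phi(\Art_u\zeta)=\pm\theta(y^p).\qedhere
\]
\end{proof}

\subsection{The element $Y$}\label{Y}
Let $A$ be a finite local $k$-algebra with residue field $k$. Let $\rho:\Gamma_L\to\GL_N(A)$ be continuous and unramified outside a finite set $\Sigma$. Assume:
\begin{itemize}
\item[(i)] the reduction of $\rho$ is a direct sum $\bar s\oplus\bar s'$;
\item[(ii)] for $u\in\Sigma$, the restriction $\rho|_{\Gamma_u}$ is upper triangular in some basis of $A^N$, and its diagonal characters have distinct reductions.
\end{itemize}
Let $\psi_u$ be the product of those diagonal characters whose reductions occur in $\bar s|_{\Gamma_u}$, and put
\[
Y=\prod_{u\in\Sigma}\psi_u(\Art_u\zeta)\in A^\times .
\]
Clearly $Y^p=1$. The next proposition says that this relation is never a minimal one.

\begin{prop}\label{syzygy}
Let $P\to A$ be a surjection from a power series ring over $k$, with kernel $I$. If $\tilde Y\in P$ lifts $Y$, then $\tilde Y^p-1\in\m_PI$.
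\end{prop}

\begin{proof}
Apply \S\ref{characters} with $A'=P/\m_PI$ and $J=I/\m_PI$. Choose a continuous set-theoretic lift $\tilde\rho$ of $\rho$ to $A'$, and write
\[
\tilde\rho(g)\tilde\rho(h)=(1+o(g,h))\,\tilde\rho(gh).
\]
Then $o$ is a $2$-cocycle with values in $\ad\bar\rho\otimes_kJ$. Its class, globally or at any place, does not depend on the lift. Let $e$ be the projector onto $\bar s$ along $\bar s'$. It commutes with $\bar\rho$, so $\tr(e\,o)$ defines a class $\beta\in H^2(\Gamma_L,J)$.

If $u\notin\Sigma$, the unramified representation $\rho|_{\Gamma_u}$ lifts to $A'$, and so $\beta_u=0$.

If $u\in\Sigma$, compute with an upper triangular lift, in the basis given by (ii). Then $o$ is upper triangular, and its $i$th diagonal entry is the obstruction to lifting the $i$th character. The module $\bar\rho|_{\Gamma_u}$ has distinct composition factors, so its endomorphism $e$ preserves every submodule. Thus $e$ is upper triangular too. Its $i$th diagonal entry is $1$ if the $i$th character occurs in $\bar s$, and $0$ otherwise. Hence $\beta_u=\delta\psi_u$.

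By \eqref{reclaw} and Lemma \ref{local}, some lift of $Y$ to $A'$ has $p$th power $1$. So does every other lift, because $1+J$ is killed by $p$.
\end{proof}

\begin{theorem}\label{notfree}
In the setting of \S\ref{Y}, let a generator of $\Z/p$ act on $A$-modules through $Y$. Then no nonzero finite $A$-module $M$ is free over $k[\Z/p]$. Equivalently, every such $M$ has nonzero Tate cohomology.
\end{theorem}

\begin{proof}
Choose a surjection $P=k[[t,x_1,\dots,x_n]]\to A$ with $t\mapsto Y-1$. Put $Q=P/(t^p)$ and $\Lambda=k[t]/(t^p)=k[\Z/p]$. By Proposition \ref{syzygy},
\[
t^p\in\m_P\cdot\mathrm{Ann}_P(M).
\]
Shamash's theorem \cite{Sh}, \cite[Proposition 3.3.5]{Av} applies to any nonzerodivisor in $\m_P\cdot\mathrm{Ann}_P(M)$. It gives
\[
\sum_i\dim\Tor_i^Q(M,k)\,z^i=\frac{1}{1-z^2}\sum_i\dim\Tor^P_i(M,k)\,z^i .
\]
In particular $\Tor_i^Q(M,k)\ne0$ for every even $i$.

The $x_j$ form a regular sequence in $Q$ with quotient $\Lambda$. So the Koszul complex of $M$ on the $x_j$ computes $M\otimes^{\mathbf L}_Q\Lambda$. If $M$ were free over $\Lambda$, this would be a bounded complex of free $\Lambda$-modules. Then $\Tor_i^Q(M,k)$ would vanish for large $i$, a contradiction.
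\end{proof}

\section{A ring acting on the cohomology}\label{sec:ring}

In case I, Theorem \ref{notfree} will be applied to $T/\varpi$. In case II there need not be a representation over $T$ whose reduction is a direct sum. We therefore enlarge $T$ by the off-diagonal matrix entries of the Galois action on $H$.

\subsection{Choice of weight}\label{weight}
In case I take $\lambda=0$. In case II let $h_1,\dots,h_N$ be the Hodge--Tate weights of $r_x$ at one fixed embedding; they depend only on $\lambda$. Choose $\lambda$ so that
\begin{itemize}
\item[(i)] the differences $h_i-h_j$, for $i\neq j$, are all distinct;
\item[(ii)] disjoint nonempty subsets of $\{h_1,\dots,h_N\}$ have different averages.
\end{itemize}
This excludes only finitely many hyperplanes.

\begin{lemma}\label{CH}
In case II, every $y\in\Qp[\Gamma_K]$ satisfies, on $H_x$, the characteristic polynomial of $r_x(y)$.
\end{lemma}

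\begin{proof}
Write $r=r_x=\bigoplus_ar_a$. There are one or two irreducible summands, and if there are two they are not isomorphic. Let $\mathcal{G}$ be the Zariski closure of the image of $\Gamma_K$ in $\GL(H_x\oplus r)$. By (D1), the kernel of $\mathcal{G}\to\GL(r)$ is the unipotent radical $\mathcal{U}$. Choose a Levi decomposition $\mathcal{G}=\mathcal{U}\rtimes\mathcal{L}$. Under $\mathcal{L}$ we have $H_x=\bigoplus_aW_a$, where $W_a$ is a sum of copies of $r_a$.

Call $g\in\mathcal{G}$ \emph{regular} if $r(g)$ has distinct eigenvalues. Property (D2) holds on all of $\mathcal{G}$, so regular elements act semisimply on $H_x$.

\emph{Step 1. Regular elements are dense in $\mathcal{L}$.} A maximal torus of $\mathcal{L}$ contains a conjugate $\mu$ of the Hodge--Tate cocharacter, which has weights $h_i$ on $r$. Each component of $\mathcal{L}$ contains an element $n$ normalizing this torus, and $n$ permutes the $N$ weight lines. On a cycle $C$ of that permutation, the eigenvalues of $n\mu(s)$ are the $|C|$th roots of a nonzero constant times $s^{\sum_{i\in C}h_i}$. By \S\ref{weight}(ii), $n\mu(s)$ is regular for general $s$. So the open set of regular elements meets every component.

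\emph{Step 2. Let $\mathcal{G}'$ be a closed subgroup between $\mathcal{L}$ and $\mathcal{G}$ that preserves $W_a$. Then $W_a$ is semisimple under $\mathcal{G}'$.} If not, $W_a$ has a subquotient which is a non-split extension of $r_a$ by $r_a$. Regard it as a deformation of $r_a$ to the dual numbers. A regular element acts semisimply, so its trace on this deformation lies in $\Qp$. By Step 1, regular elements are dense in $\mathcal{G}'$, so all traces lie in $\Qp$. But a deformation of an irreducible representation is determined by its trace. Hence the extension splits.

\emph{Step 3.} If $r$ is irreducible, Step 2 finishes the proof. Otherwise, \S\ref{weight}(i) shows that the weights of $\mu$ separate the two off-diagonal blocks of $\End(W_1\oplus W_2)$ from each other and from the block diagonal part. Accordingly
\[
\Lie\mathcal{U}=\uu_0\oplus\uu_{12}\oplus\uu_{21},
\]
and each piece is normalized by $\mathcal{L}$. Step 2, applied to $\exp(\uu_0)\rtimes\mathcal{L}$, gives $\uu_0=0$.

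If $\xi\in\uu_{12}$ and $\xi'\in\uu_{21}$, then $\xi\xi'-\xi'\xi\in\uu_0=0$. The two products lie in different blocks, so both vanish. Hence the group algebra acts through $(\End r_1\times\End r_2)\oplus\mathcal{J}$, where $\mathcal{J}$ is an off-diagonal ideal of square zero.

Write $y=y_0+j$ accordingly. Let $f=f_1f_2$ be its characteristic polynomial on $r_1\oplus r_2$. Then $f(y)=(\Delta f)(l,m)\,j$, where $l$ and $m$ are left and right multiplication by $y_0$, and $\Delta f$ is the polynomial $(f(l)-f(m))/(l-m)$. We have
\[
\Delta f=f_1(l)\,\Delta f_2+\Delta f_1\,f_2(m),
\]
and this kills the $(1,2)$ block. By symmetry $\Delta f$ also kills the $(2,1)$ block. So $f(y)=0$.
\end{proof}

\subsection{The algebra $E$}\label{E}
Put $\mathcal{W}_x=r_x$ in case I, and $\mathcal{W}_x=r_x\oplus H_x\oplus H_x^\perp$ in case II. Let $E$ be the image of $T[\Gamma_K]$ in $\prod_x\End(\mathcal{W}_x)$. It is finite over $\OO$, and $\tau$ descends to it. In case II it acts on $H$.

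The characteristic polynomials on the $r_x$ have coefficients in $T$, by the Chebotarev theorem. They define a determinant on $E$ in the sense of \cite{Ch}, and it is Cayley--Hamilton by Lemma \ref{CH}. We use two consequences \cite[Lemma 2.4, Theorem 2.22]{Ch}.
\begin{itemize}
\item[(E1)] If $\eta\in E$ is an idempotent of rank one on the $r_x$, then $\eta E\eta=T\eta$. The identification with $T$ is given by the trace.
\item[(E2)] In case I, $E\simeq M_N(T)$. In case II, the semisimple quotient of $E$ is $\End\bar s_1\times\End\bar s_2$. If idempotents $e_1+e_2=1$ lift its two central idempotents, then $e_aEe_a\simeq M_{n_a}(T)$, where $n_a=\dim\bar s_a$.
\end{itemize}

\begin{lemma}\label{triangular}
The map $\Gamma_K\to E^\times$ is unramified outside $S$. For each $w$ above $S$, there are orthogonal idempotents $\eta_1,\dots,\eta_N\in E$, of rank one and with sum $1$, such that for $g\in\Gamma_w$
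\[
\eta_j\,g\,\eta_i=0\quad(j>i),\qquad \eta_i\,g\,\eta_i=\chi_{w,i}(g)\,\eta_i .
\]
Here $\chi_{w,i}:\Gamma_w\to T^\times$ is a character that specializes at each $x$ to $\chi_{x,w,i}$.
\end{lemma}

\begin{proof}
The composition factors of $\mathcal{W}_x$ are constituents of $r_x$. Outside $S$, inertia therefore acts unipotently. By purity, no two Frobenius eigenvalues have ratio $q_w$. So the monodromy operator is zero.

Now let $w$ lie above $S$. We claim that $\mathcal{W}_x|_{\Gamma_w}$ has an increasing filtration whose $i$th graded piece has only $\chi_{x,w,i}$ as a composition factor. By reordering a composition series, it suffices to split every subquotient that has $\chi_{x,w,j}$ as a sub and $\chi_{x,w,i}$ as the quotient, with $j>i$. Put $\phi=\chi_{x,w,j}/\chi_{x,w,i}$.

If $w\nmid p$, then $\phi\ne1,\epsilon$, as one sees mod $p$. So $H^1(\Gamma_w,\phi)=0$. If $w\mid p$, the extension is de Rham, and all Hodge--Tate weights of $\phi$ are positive. Then $H^1_g(\Gamma_w,\phi)=0$ by the dimension formula of \cite[Corollary 3.8.4]{BK}. This proves the claim.

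The image of $T[\Gamma_w]$ in $E$ is finite over $\OO$. Its semisimple quotient is $k^N$, given by the $\bar\chi_{w,i}$. Let $\eta_i$ be orthogonal lifts of the standard idempotents. The filtration just constructed has $i$th step $(\eta_1+\dots+\eta_i)\mathcal{W}_x$. This gives the first formula, and (E1) gives the second.
\end{proof}

\begin{prop}\label{ring}
There exist a commutative local finite $T$-algebra $R$ with residue field $k$, a nonzero finite $R$-module $M$, and a $T$-algebra map $\rho:E\to M_N(R)$, such that:
\begin{itemize}
\item[(a)] as a $T$-module, $M$ is a direct summand of $H$;
\item[(b)] the reduction of $\rho$ is the semisimple representation $\bar r(\pi)$.
\end{itemize}
\end{prop}

\begin{proof}
In case I take $R=T$ and $M=H$.

In case II choose $e_1,e_2$ as in (E2), and rank one idempotents $\varepsilon_a\in e_aEe_a$. Put
\[
B=\varepsilon_1E\varepsilon_2,\qquad C=\varepsilon_2E\varepsilon_1,\qquad M=\varepsilon_1H\oplus\varepsilon_2H .
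\]
Since $H\simeq(\varepsilon_1H)^{n_1}\oplus(\varepsilon_2H)^{n_2}$, the module $M$ is nonzero and satisfies (a). A choice of matrix units identifies
\begin{equation}\label{gma}
E=\begin{pmatrix}M_{n_1}(T)&M_{n_1\times n_2}(B)\\ M_{n_2\times n_1}(C)&M_{n_2}(T)\end{pmatrix}.
\end{equation}
For $y\in B$ and $z\in C$, the products $yz$ and $zy$ have the same trace. By (E1) they are the same scalar $\{y,z\}\in T$, and this scalar lies in $\m_T$.

Suppose first that every $r_x$ is reducible. Then $\{y,z\}$ vanishes at each $x$, so it is zero. Take $R=T\oplus B\oplus C$, with $B\oplus C$ an ideal of square zero. It acts on $M$, and \eqref{gma} defines $\rho$.

Suppose next that some $r_x$ is irreducible. We first arrange that $\tau(\varepsilon_a)=\varepsilon_a$. Since each $\bar s_a$ is conjugate self-dual, $\tau$ preserves the two factors of the semisimple quotient of $E$. If $y\in E$ lifts the first central idempotent, then
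\[
e_1=\lim_n\bigl(\tfrac12(y+\tau y)\bigr)^{n!}
\]
is a $\tau$-fixed idempotent lift. Put $e_2=1-e_1$.

On $e_aEe_a\simeq M_{n_a}(T)$, the map $\tau$ is the adjoint for a perfect bilinear form. As $T$ is local and $p$ is odd, this form is symmetric or alternating. On the irreducible $r_x$, the map $\tau$ is also the adjoint for a form, which is symmetric because $N$ is odd. Restricting to $e_ar_x$, we see that the forms over $T$ are symmetric. Each therefore has a vector of unit norm. We let $\varepsilon_a$ be the orthogonal projection onto it.

Now $\tau$ exchanges $B$ and $C$. Put $R=T\oplus B$, with
\[
y\cdot y'=\{y,\tau y'\}\qquad(y,y'\in B).
\]
This product is commutative, because $\tau$ fixes $T\varepsilon_1$ and sends $y\,\tau(y')$ to $y'\,\tau(y)$. It is associative, because the two bracketings of $y\,\tau(y')\,y''$ in $E$ give $(y\cdot y')\,y''=(y''\cdot y')\,y$. The ring $R$ is local, with maximal ideal $\m_T\oplus B$.

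Let $y\in B$ act on $M$ as $y+\tau y$. This is an action of $R$, since
\[
(y+\tau y)(y'+\tau y')=y\,\tau(y')+\tau(y)\,y'=(y\cdot y')(\varepsilon_1+\varepsilon_2).
\]
Define $\rho$ by \eqref{gma}, sending $B$ into $R$ by the inclusion and $C$ into $R$ by $\tau$. It is multiplicative because $y\cdot\tau z=\{y,z\}$.

In both subcases the off-diagonal blocks of $\rho$ have entries in $\m_R$. This gives (b).
\end{proof}

\section{Fixed points of a diamond operator}\label{sec:fixed}

\subsection{The operator $\sigma$}\label{sigma}
Let $w\in\tilde S$. Each place $u$ of $L$ above $w$ corresponds to an embedding $j_u:L\to K_w$. Put
\[
\sigma_w=\mathrm{diag}(\zeta_{w,1},\dots,\zeta_{w,N}),\qquad \zeta_{w,i}=\prod_uj_u(\zeta),
\]
where the product is over those $u\mid w$ for which $\bar\chi_{w,i}$ occurs in $\bar s|_{\Gamma_u}$.

In case I, $\bar r(\pi)|_{\Gamma_w}=\bigoplus_{u\mid w}\bar s|_{\Gamma_u}$. So exactly one $u$ appears for each $i$, and every $u$ appears for some $i$. In case II, $\zeta_{w,i}$ is $\zeta$ or $1$ according as $\bar\chi_{w,i}$ belongs to $\bar s_1$ or $\bar s_2$. In both cases $\sigma_w$ has order $p$ and is not a scalar modulo $\m_w^b$.

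The element $\sigma=(\sigma_w)_{w\in\tilde S}$ normalizes $U$. It acts on $X$ by right translation and commutes with $\TT_0$.

\begin{prop}\label{tate}
The Tate cohomology of $\langle\sigma\rangle$ on $H^d(X,k)_\m$ is nonzero.
\end{prop}

\begin{proof}
Take $R,M,\rho$ from Proposition \ref{ring}. Put $A=R/\varpi$, and let $\Sigma$ be the set of places of $L$ above $S$. We check the hypotheses of \S\ref{Y} for $\rho|_{\Gamma_L}$.

Hypothesis (i) follows from Proposition \ref{ring}(b); in case I, $\bar s'$ is the sum of the other conjugates of $\bar s$. For (ii), use the idempotents of Lemma \ref{triangular}. Each $\rho(\eta_i)A^N$ is free of rank one. In the resulting basis $\rho|_{\Gamma_w}$ is upper triangular, with diagonal characters $\chi_{w,i}$.

We compute $Y$. As $T$ is reduced, \eqref{lgc} holds as an identity in $T$. The values of $\nu_{w,i}$ on $p$th roots of unity are $1$ modulo $\varpi$. So, for $w\in\tilde S$,
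\[
\prod_{u\mid w}\psi_u(\Art_u\zeta)=\prod_i\chi_{w,i}(\Art_w\zeta_{w,i})=\sigma_w\quad\text{in }A .
\]
The remaining places of $\Sigma$ are the conjugates $cu$ of these. We have $r_x\simeq r_x^\perp$, the representation $\bar s$ is conjugate self-dual, and $\epsilon\equiv1$ on $\Gamma_L$. So $c$ carries $\psi_{cu}$ to $\psi_u^{-1}$. It also carries $\zeta$ to $\zeta^{-1}$. The two inversions cancel:
\[
\psi_{cu}(\Art_{cu}\zeta)=\psi_u(\Art_u\zeta).
\]
Therefore $Y=\sigma^2$, which generates $\langle\sigma\rangle$.

By Theorem \ref{notfree}, $M/\varpi M$ has nonzero Tate cohomology. By Proposition \ref{ring}(a) and \eqref{summand}, it is a $\sigma$-stable direct summand of $H^d(X,k)_\m$.
\end{proof}

\subsection{Smith theory}\label{smith}
We use the Smith double complex, as in the proof of \cite[Theorem 4.4]{TV}. The Hecke correspondences outside $S$ are $\sigma$-equivariant finite covers, so $\TT_0$ acts on this complex.

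One of its two spectral sequences begins with the Tate cohomology of $H^*(X,k)$. After localizing at $\m$, it has a single row, and that row is nonzero by Proposition \ref{tate}. The other begins with $H^*(X^\sigma,k)$. On this group a correspondence acts through its $\sigma$-fixed sheets, because the other sheets fall into free orbits. The two sequences have the same abutment. We conclude that
\begin{equation}\label{occurs}
H^*(X^\sigma,k)_\m\neq0 .
\end{equation}

\subsection{Analysis of connected components}\label{components}
The class of $(z,gU)$ is fixed by $\sigma$ exactly when some $\gamma\in\G(F)$ satisfies $\gamma z=z$ and $g^{-1}\gamma g\in\sigma U$. Since $\G(F)$ acts freely, $\gamma$ is unique and $\gamma^p=1$. By \S\ref{sigma}, $\gamma$ is not a scalar. Hence
\[
X^\sigma=\coprod_\gamma\G_\gamma(F)\backslash\bigl(\mathcal{D}^\gamma\times\{gU:g^{-1}\gamma g\in\sigma U\}\bigr),
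\]
the union over non-central conjugacy classes of order $p$. Each $\G_\gamma(\Af)$-orbit on the last factor contributes a locally symmetric space for $\G_\gamma$. By \eqref{occurs}, $\m$ occurs on one of these spaces. Fix it, and its $\gamma$.

Decompose $V=\bigoplus_fV_f$ according to the irreducible factors $f$ of the minimal polynomial of $\gamma$ over $K$. The summands are orthogonal, since roots of unity have absolute value one. Each $V_f$ is a Hermitian space over the CM field $K_f=K[t]/(f)$, which is isomorphic to $K$ or $L$. We have
\[
\G_\gamma=\prod_f\mathrm{U}(V_f).
\]
Outside $S$ the prime $p$ is invertible, so every $\gamma$-stable lattice is the sum of its intersections with the $V_f$. Thus each $V_f$ has a self-dual lattice, and the level is hyperspecial outside $S$.

The spaces $V_f$ are definite at every real place, with at most one exception. The exception occurs in case II and has signature $(1,n-1)$ at one place. Its determinant is a norm at all finite places, so it is negative at an even number of real places. Hence $n$ is odd, and (B) applies.

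Let $w$ be one of the places used to define $\TT_0$. A $\gamma$-stable sublattice at $w$ is a direct sum of sublattices of the eigenspaces of $\gamma$. Also $q_w\equiv1$ mod $p$. So on the cohomology of our space,
\begin{equation}\label{brauer}
P_w(t)=\prod_f\prod_{u\mid w}P_{f,u}(t),
\end{equation}
where $P_{f,u}$ is the Hecke polynomial of $\mathrm{U}(V_f)$ at the place $u$ of $K_f$. This is the Brauer homomorphism of \cite[\S4.2]{TV}, and we have shown that $\m$ is a Brauer lift.

\subsection{Proof of the main theorems}\label{conclusion}
Shrinking the level at $S$ loses no eigensystem \cite[Proposition 5.4]{TV}. So we may assume that the level is a product over $f$. The K\"unneth formula then gives a mod $p$ eigensystem on each $\mathrm{U}(V_f)$, and these satisfy \eqref{brauer} modulo $\m$.

On a definite factor the eigensystem lifts to characteristic zero, because the cohomology is a space of functions on a finite set. By (A) and (B), every factor therefore has a semisimple representation $\bar r_f$ of $\Gamma_{K_f}$. By \eqref{brauer} and the Chebotarev and Brauer--Nesbitt theorems,
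\begin{equation}\label{final}
\bar r(\pi)|_{\Gamma_L}\simeq\bigoplus_f\bigl(\Ind_{K_f}^K\bar r_f\bigr)\big|_{\Gamma_L}.
\end{equation}
In case II each $\bar r_f$ inherits hypothesis (b). By (B), the eigensystem on the indefinite factor then lifts too. So in both cases each $\bar r_f$ comes from an automorphic representation of $\mathrm{U}(V_f)$, unramified outside $S$. If $\bar r_f$ is irreducible, the base change of this representation is cuspidal, and $\bar r_f$ is automorphic.

\emph{Case I.} Since $\gamma\neq1$, some $f$ differs from $t-1$, and for this $f$ we have $K_f\simeq L$. The left side of \eqref{final} is the sum of the $[L:K]$ conjugates of $\bar s$. So $\bar r_f$ is a sum of conjugates of $\bar s$. Its dimension is at most $N/[L:K]$, so it is a single conjugate. That conjugate is automorphic, and therefore so is $\bar s$.

\emph{Case II.} Since $\gamma$ is not a scalar and $\zeta\in K$, there are at least two factors $f$. By \eqref{final} there are exactly two, and the $\bar r_f$ are $\bar s_1$ and $\bar s_2$. Both are automorphic. \qed

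\smallskip
Finally we justify the necessity asserted in \S\ref{setup}. Suppose that $L\ne K$, that $\pi$ is $S$-ordinary with $\bar r(\pi)$ irreducible, and that \eqref{final} holds for some $\gamma\neq1$ in a definite unitary group. Choose $f\ne t-1$. The constituents of $\bar r(\pi)|_{\Gamma_L}$ are distinct, and by Clifford theory they form one orbit under $\mathrm{Gal}(L/K)$. So \eqref{final} forces $\bar r_f$ to be a single constituent with trivial stabilizer. Thus $\bar r(\pi)\simeq\Ind_L^K\bar r_f$, and $\bar r_f$ is conjugate self-dual.

\begin{thebibliography}{BLGGT}

\bibitem[ANT]{ANT} P. Allen, J. Newton and J. Thorne, \emph{Automorphy lifting for residually reducible $l$-adic Galois representations, II}, Compos. Math. 156 (2020).

\bibitem[AC]{AC} J. Arthur and L. Clozel, \emph{Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Studies 120, 1989.

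\bibitem[Ash]{Ash} A. Ash, \emph{Smith theory and Hecke operators}, J. Algebra 259 (2003).

\bibitem[Av]{Av} L. Avramov, \emph{Infinite free resolutions}, in Six lectures on commutative algebra, Progr. Math. 166, 1998.

\bibitem[BLGGT]{BLGGT} T. Barnet-Lamb, T. Gee, D. Geraghty and R. Taylor, \emph{Potential automorphy and change of weight}, Ann. of Math. 179 (2014).

\bibitem[BC]{BC} J. Bella\"iche and G. Chenevier, \emph{Families of Galois representations and Selmer groups}, Ast\'erisque 324 (2009).

\bibitem[BK]{BK} S. Bloch and K. Kato, \emph{$L$-functions and Tamagawa numbers of motives}, in The Grothendieck Festschrift I, 1990.

\bibitem[CS]{CS} A. Caraiani and P. Scholze, \emph{On the generic part of the cohomology of compact unitary Shimura varieties}, Ann. of Math. 186 (2017).

\bibitem[Car]{Car} H. Carayol, \emph{Sur les repr\'esentations galoisiennes modulo $\ell$ attach\'ees aux formes modulaires}, Duke Math. J. 59 (1989).

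\bibitem[Ch]{Ch} G. Chenevier, \emph{The $p$-adic analytic space of pseudocharacters of a profinite group and pseudorepresentations over arbitrary rings}, in Automorphic forms and Galois representations I, 2014.

\bibitem[Fe]{Fe} T. Feng, \emph{Modular functoriality in the local Langlands correspondence}, arXiv:2312.12542.

\bibitem[Ge]{Ge} D. Geraghty, \emph{Modularity lifting theorems for ordinary Galois representations}, Math. Ann. 373 (2019).

\bibitem[Kh]{Kh} C. Khare, \emph{Mod $p$ descent for Hilbert modular forms}, Math. Res. Lett. 7 (2000).

\bibitem[La]{La} J.-P. Labesse, \emph{Changement de base CM et s\'eries discr\`etes}, in On the stabilization of the trace formula, International Press, 2011.

\bibitem[Ne]{Ne} J. Nekov\'a\v{r}, \emph{Eichler--Shimura relations and semisimplicity of \'etale cohomology of quaternionic Shimura varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018).

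\bibitem[Ri]{Ri} K. Ribet, \emph{Report on mod $\ell$ representations of $\mathrm{Gal}(\overline{\Q}/\Q)$}, in Motives, Proc. Sympos. Pure Math. 55, 1994.

\bibitem[SS]{SS} P. Scholze and S. W. Shin, \emph{On the cohomology of compact unitary group Shimura varieties at ramified split places}, J. Amer. Math. Soc. 26 (2013).

\bibitem[Se]{Se} J.-P. Serre, \emph{Local fields}, Graduate Texts in Math. 67, 1979.

\bibitem[Sh]{Sh} J. Shamash, \emph{The Poincar\'e series of a local ring}, J. Algebra 12 (1969).

\bibitem[Th]{Th} J. Thorne, \emph{Automorphy lifting for residually reducible $l$-adic Galois representations}, J. Amer. Math. Soc. 28 (2015).

\bibitem[TV]{TV} D. Treumann and A. Venkatesh, \emph{Functoriality, Smith theory, and the Brauer homomorphism}, Ann. of Math. 183 (2016). Numbering follows arXiv:1407.2346.

\bibitem[We]{We} T. Wedhorn, \emph{Congruence relations on some Shimura varieties}, J. Reine Angew. Math. 524 (2000).

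\bibitem[Wu]{Wu} Z. Wu, \emph{Eichler--Shimura relation on intersection cohomology}, arXiv:2203.09355.

\end{thebibliography}

\end{document}
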